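# A short proof of the renormalizability of $\phi^4_4$ on a half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Borji–Kopper boundedness and convergence theorems for massive $\phi^4_4$ theory on $\mathbb R_+\times\mathbb R^3$ with Robin boundary conditions. The induction carries one inequality, valid for all test functions, and rests on two elementary lemmas. The Gaussian tree bounds follow afterwards. The printed bounds need two corrections, which we justify by counterexamples.

## 1. Introduction

**Previous work.** The flow-equation proof of renormalizability is due to Polchinski [1] and Keller, Kopper and Salmhofer [2]. Kopper and Müller [3] removed translation invariance by testing against heat kernels and bounding the results by integrals over trees. Borji and Kopper [4] adapted this to the half space.

The proof in [4] is a simultaneous induction on three families of bounds. It reduces and fuses tree integrals, counts their bivalent vertices, and telescopes differences of heat kernels along them. It treats the relevant terms case by case, with remainders estimated in two regimes.

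The sequel [5] builds on the same scheme. Borji [6] recently organized the argument on $\mathbb R^4$ around spaces stable under the flow, still based on a calculus of tree amplitudes. Albert [7] constructs half-space counterterms by a different, graph-by-graph method.

**What is new.** We replace the integrals over trees by a supremum over trees, placed inside a seminorm on test functions. The induction then needs only three facts about the cost of a tree:

- erasing a leg does not change it;
- joining two trees by a line adds the costs;
- shrinking a tree towards its root does not increase it.

One Taylor formula treats all relevant terms together. Heat-kernel test functions and the auxiliary bounds (B) and (C) of [4] play no part in the induction.

Section 3 is the whole proof of boundedness and convergence. Section 4 derives the particular bounds of [4], including the auxiliary ones. Section 5 and the Appendix are supplements. No estimate is quoted from the literature.

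**Borrowed ideas.** Steiner-tree weights combined with interpolation appear in [8], and such weights are used for rooted kernels in [9]. Norms dual to scaled test-function norms appear in [10]. Taylor subtraction in one dilation parameter is classical in BPHZ theory. Our cost is quadratic, with a separate scale for each line, and this is what yields the Gaussian bounds of [4].

## 2. Statement

### The flow equations

Fix a mass $m>0$, a coupling $g$, and a Robin parameter $\kappa\in[0,\infty]$. Let $\mathbb R_+=[0,\infty)$ and
$$0\le\Lambda\le\Lambda_0<\infty,\qquad M=\Lambda+m,\qquad M_0=\Lambda_0+m.$$
The heat kernels are $p_B(t;z,y)=(2\pi t)^{-1/2}e^{-(z-y)^2/2t}$ and
$$p_R(t;z,y)=p_B(t;z,y)+p_B(t;z,-y)-2\int_0^\infty e^{-v}\,p_B(t;z,-y-v/\kappa)\,dv,$$
where the last term is omitted for $\kappa=0$. The scale derivative of the propagator is
$$\dot C(q;x,x')=-2\Lambda^{-3}e^{-(q^2+m^2)/\Lambda^2}\,p_R(\Lambda^{-2};x,x').$$

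A *kernel* with $n$ legs is a linear functional $\Phi\mapsto K(z_1;p;\Phi)$. It depends on the position $z_1\in\mathbb R_+$ of its first leg, the *root*. It also depends, $O(3)$-invariantly, on momenta $p_1,\dots,p_n\in\mathbb R^3$ with sum zero. Test functions $\Phi(z_2,\dots,z_n)$ are smooth on $\mathbb R_+^{n-1}$ with polynomially bounded derivatives.

For $1\in S\subsetneq\{1,\dots,n\}$ and $j=\min S^c$, define
$$\mathsf AK(z_1;p;\Phi)=\int\frac{d^3q}{(2\pi)^3}\,K\big(z_1;p,q,-q;\Phi\,\dot C(q;x,x')\big),$$
$$\mathsf B_S(K,K')(z_1;p;\Phi)=\int_0^\infty dz_j\;K\Big(z_1;p_S,q;\,K'\big(z_j;p_{S^c},-q;\Phi\,\dot C(q;x,x')\big)\Big).$$
In $\mathsf A$, the last two legs of $K$ are $x,x'$. In $\mathsf B_S$, the legs of $K$ are $(z_S,x)$ and those of $K'$ are $(z_{S^c},x')$, with indices in increasing order, and $q=-\sum_{i\in S}p_i$.

The flow equations for the $l$-loop kernels $\mathcal L_{l,n}=\mathcal L^{\Lambda,\Lambda_0}_{l,n}$ are
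$$\partial_\Lambda\mathcal L_{l,n}=R_{l,n}:=\tfrac12\mathsf A\mathcal L_{l-1,n+2}-\sum_{l'+l''=l}\ \sum_{S\ni1}\mathsf B_S\big(\mathcal L_{l',|S|+1},\mathcal L_{l'',|S^c|+1}\big).\tag{1}$$
As usual $\mathcal L_{0,4}=g\,\Phi(z_1,z_1,z_1)$, and $\mathcal L_{l,n}=0$ if $l<0$, if $n$ is odd, or if $(l,n)=(0,2)$.

For $0\le t\le1$ put $\Phi_t(z)=\Phi(z_1+t(z-z_1))$, where $z_1$ is added and subtracted in every component. Define
$$K_t(z_1;p;\Phi)=K(z_1;tp;\Phi_t),\qquad \mathsf TK=\sum_{0\le j\le4-n}\frac1{j!}\,\partial_t^jK_t\Big|_{t=0}.$$
Since $(K_t)_{t'}=K_{tt'}$, the map $\mathsf T$ is a projection. It vanishes for $n\ge6$. For $n=2$ and $n=4$ respectively, $\mathsf TK$ equals
$$(a_0+b\,p_1^2)\Phi(z_1)-a_1\Phi'(z_1)+\tfrac12a_2\Phi''(z_1)\qquad\text{and}\qquad c\,\Phi(z_1,z_1,z_1).$$
Here $a_r=K(z_1;0;(z_1-z_2)^r)$, $b=\partial_{p_1^2}K(z_1;0;1)$ and $c=K(z_1;0;1)$ are the five relevant terms of [4]. The BPHZ conditions and the locality of the bare kernels therefore read
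$$\mathsf T\mathcal L_{l,n}^{0,\Lambda_0}=0,\qquad(1-\mathsf T)\mathcal L_{l,n}^{\Lambda_0,\Lambda_0}=0,\qquad(l,n)\neq(0,4).\tag{2}$$

### Test functions and weights

Given $1\le s\le n$, $\tau_i>0$ and $y_i\in\mathbb R_+$, put
$$\phi=\prod_{i=2}^sp_R(\tau_i;z_i,y_i).$$
Let $\hat\phi$ be $\phi$ without the factor $i=2$. Let $\phi^{(j)}$ be $\phi$ with the factor $i=j$ replaced by $p_R(\tau_j;z_j,y_j)-p_R(\tau_j;z_1,y_j)$. Let $\tau$ be the smallest $\tau_i$ present, with $\tau=\infty$ if there is none.

A *weight tree* has a root $z_1$, external vertices $y_2,\dots,y_s$ of incidence one, and internal vertices of incidence at least two. The line ending at $y_i$ is called $J_i$. All other lines are *internal*. For $0<\delta<1$ put $\mathcal F_1=1$ and
$$\mathcal F_s=\sum_{\text{weight trees}}\ \sup_{\Lambda\le\Lambda_I\le\Lambda_0}\int\prod_{I\text{ internal}}p_B\Big(\frac{1+\delta}{\Lambda_I^2};I\Big)\prod_ip_B\big((1+\delta)\tau_i;J_i\big).$$
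Each $p_B$ is evaluated at the two ends of its line, and the internal vertices are integrated over $\mathbb R_+$. Define $\mathcal F_s^{12}$ in the same way, with two roots $z_1,z_2$ and external vertices $y_3,\dots,y_s$.

The sums run over trees with at most
$$N=N(l,n)=l+n/2-2$$
internal lines. If $l=0$ and $s=n$, we also exclude vertices of incidence two.

Throughout, $\mathcal P$ denotes a polynomial in $\log(M/m)$ and $|p|/M$, and $\mathcal Q$ a polynomial in $\tau^{-1/2}/M$. Their coefficients are nonnegative and may change from line to line. These coefficients, and the constants in $\lesssim$, never depend on cutoffs, positions, momenta, test functions, $m$ or $\kappa$.

**Theorem 1.** *Problem (1), (2) has a unique solution. For every momentum derivative $\partial^w$, every integer $r\ge0$, and all $2\le i\le n$ and $2\le j\le s$, the following hold.*

**(A)** $\ |\partial^w\mathcal L_{l,n}(z_1;p;(z_1-z_i)^r\phi)|\le M^{4-n-|w|-r}\,\mathcal P\mathcal Q\,\mathcal F_s$.

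**(B)** *The kernel $(z_1-z_2)^3\mathcal L_{l,n}$ has a density $G_{l,n}$ in $z_2$, and for $s\ge2$*
$$|G_{l,n}(z_1,z_2;p;\hat\phi)|\le M^{1-n}\,\mathcal P\mathcal Q\,\mathcal F_s^{12}.$$

**(C)** $\ |\partial^w\mathcal L_{l,n}(z_1;p;\phi^{(j)})|\le M^{3-n-|w|}\,\tau_j^{-1/2}\,\mathcal P\mathcal Q\,\mathcal F_s$.

**(D)** *The functions in (A) and (B), and their momentum derivatives, are smooth in $z_1\in\mathbb R_+$.*

**(E)** *Bounds (A)–(C) also hold for the $\Lambda_0$-derivatives, with the right sides multiplied by $M/M_0^2$ and $\log(M/m)$ replaced by $\log(M_0/m)$. The kernels converge as $\Lambda_0\to\infty$.*

*The factor $\mathcal P$ is constant if $l=0$, and $\mathcal Q$ is constant if no heat kernel is present.*

### Comparison with the printed statement

Parts (A)–(D) are Theorem 1 of [4], where $G$ is written $F_{12}\mathcal L$. Part (E) contains Theorem 2 of [4]. There are three differences, and the Appendix shows that a change is needed in each case.

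1. **The tree class.** Let $v_2$ count bivalent vertices and let $c_1$ be the incidence of the root. The condition in [4] is $v_2+\delta_{c_1,1}\le3l-2+s/2$, or $v_2=0$ when $l=0$. With this class, (A) is false for some $s<n$. Our trees satisfy $v_2+\delta_{c_1,1}\le N+1$. So they lie in the printed class whenever $s=n$ or $n-s\le4l-2$. For $l\ge1$ they always lie in the class with $s/2$ corrected to $n/2$. A mismatch between the trees of [3] and the induction is also noted in [6].

2. **The factor $\mathcal Q$ in (B).** It is missing in [4], and (B) is false without it.

3. **Symmetry.** We do not assume that the kernels are symmetric in their legs. Any symmetric solution solves (1), so this only widens the theorem. It is needed for existence, because no action satisfies all five conditions (2) at two loops. Section 5 proves the five-counterterm statement for an actual action.

## 3. The induction

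Since $\mathsf T$ is a projection, (1) and (2) are equivalent, for $(l,n)\ne(0,4)$, to
$$\mathcal L^{\Lambda,\Lambda_0}_{l,n}=\int_0^\Lambda\mathsf TR^\lambda_{l,n}\,d\lambda-\int_\Lambda^{\Lambda_0}(1-\mathsf T)R^\lambda_{l,n}\,d\lambda.\tag{3}$$
The kernel in the $\mathsf A$-term of $R_{l,n}$ has the same $N$ and one loop fewer. The two kernels in a $\mathsf B$-term have $N'+N''+1=N$. Hence (3) is a recursion in $N+l$, which gives uniqueness.

Unwound, (3) is a finite sum of iterated integrals with smooth integrands, in which $\Lambda$ and $\Lambda_0$ occur only as limits. The estimates below give existence. At each step they also supply the majorants needed for Fubini's theorem and for differentiation under the integral sign.

### The seminorm

A *tree at scale $\Lambda$* is a tree $T$ with the following data. Each vertex has a position in $\mathbb R_+$. Each line $I$ has a positive scale $\Lambda_I\in[\Lambda,\Lambda_0]$. Each leg $i=1,\dots,n$ is attached to some vertex, whose position we call $z_i$. A vertex may carry several legs or none.

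With $|I|$ the distance between the ends of $I$, the *cost* of $T$ is
$$E(T)=\sum_IE_I,\qquad E_I=\tfrac12\Lambda_I^2|I|^2+\frac{m^2}{\Lambda_I^2}.$$
For fixed $z_1$ and $N$, and for $0<\theta<1$, define
$$\|\Phi\|_{\Lambda,\theta,k}=\sup_T\ e^{-\theta E(T)}\max_{|\alpha|\le k}M^{-|\alpha|}\,|\partial^\alpha\Phi(z_2,\dots,z_n)|.\tag{4}$$
The supremum runs over trees at scale $\Lambda$ with at most $N$ lines and with leg 1 at the given point $z_1$.

**Definition.** A family of kernels $K^\Lambda$ has *type $(d,N)$* if, for every $\theta\in(0,1)$ and every $\nabla=(M_0^{-1}\partial_{z_1})^a(M\partial_p)^w$, there are $k$ and $\mathcal P$ such that
$$|\nabla K^\Lambda(z_1;p;\Phi)|\le M^d\,\mathcal P\,\|\Phi\|_{\Lambda,\theta,k}\qquad\text{for all }\Phi.\tag{5}$$
We usually omit $k$, which may increase from line to line.

We record two preliminary estimates. First, the arithmetic–geometric mean inequality gives $M|I|\le\Lambda_I|I|+m|I|\le1+2E_I$. Summing over lines, for $\theta<\theta'$ and $\varepsilon=(\theta'-\theta)/2$ we get
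$$e^{-\theta'E(T)}\lesssim e^{-\theta E(T)}\,e^{-\varepsilon M\max_i|z_i-z_1|}.\tag{6}$$
Thus any polynomial in $M(z_i-z_1)$ is absorbed by an arbitrarily small change of $\theta$.

Second, reflected points are at least as far from $z$ as $y$ is. So for every $\theta\in(0,1)$,
$$|\partial_{z,y}^\alpha\,p_R(t;z,y)|\lesssim t^{-|\alpha|/2}\,p_B(t/\theta;z,y).\tag{7}$$
Powers of $M/\Lambda$ are absorbed by $e^{-(1-\theta)m^2/\Lambda^2}$. Hence
$$\big|(M\partial_q)^w(M^{-1}\partial_{x,x'})^\alpha\,\dot C(q;x,x')\big|\lesssim M^{-2}e^{-q^2/2M^2}e^{-\theta E_I},\tag{8}$$
where $I$ is a line of scale $\Lambda$ from $x$ to $x'$.

### Two lemmas

**Lemma 2 (erasing and joining).** *If $K$ and $K'$ have types $(d,N)$ and $(d',N')$, then $\mathsf AK$ has type $(d+1,N)$ and $\mathsf B_S(K,K')$ has type $(d+d'-3,\,N+N'+1)$.*

*Proof.* Erasing the legs $x,x'$ does not change the cost of a tree. By (8) and Leibniz's rule,
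$$\|\Phi\dot C\|_{\Lambda,\theta}\lesssim M^{-2}e^{-q^2/2M^2}\|\Phi\|_{\Lambda,\theta}.$$
The $q$-integral absorbs the polynomial in $|q|/M$ and contributes $M^3$. This proves the first claim.

Let $H(z_j)$ be the integrand of $\mathsf B_S$. Distribute $\nabla$ by Leibniz's rule. Apply (5) to $K$, then (5) to $K'$, then (8), all with some $\theta'\in(\theta,1)$. This gives
$$|\nabla H(z_j)|\le M^{d+d'-2}\,\mathcal P\,\sup_{T,T'}e^{-\theta'(E(T)+E_I+E(T'))}\max_{|\alpha|\le k}M^{-|\alpha|}|\partial^\alpha\Phi|,$$
with no derivative in $z_j$. Join $T$ and $T'$ by replacing their legs $x,x'$ with the line $I$. The resulting tree has at most $N+N'+1$ lines and cost $E(T)+E_I+E(T')$. By (6),
$$|\nabla H(z_j)|\le M^{d+d'-2}\,\mathcal P\,e^{-\varepsilon M|z_j-z_1|}\,\|\Phi\|_{\Lambda,\theta}.\tag{9}$$
The integral over $z_j$ contributes $M^{-1}$. ∎

Write $\mu=\lambda+m$, and let $\mathcal P_\mu$ denote $\mathcal P$ with $\log(\mu/m)$ in place of $\log(M/m)$.

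**Lemma 3 (shrinking).** *Let $K$ have type $(d,N)$, and let $\lambda\le\Lambda_0$ and $0\le t\le1$. If $\lambda\ge\Lambda$ or $t=0$, then, uniformly in $t$,*
$$|\nabla\partial_t^jK_t^\lambda(z_1;p;\Phi)|\le\mu^{d-j}M^j\,\mathcal P_\mu\,\|\Phi\|_{\Lambda,\theta}.$$

*Proof.* By the chain rule, $\partial_t^jK_t^\lambda(z_1;p;\Phi)$ is a linear combination, over $|v|+|\beta|=j$, of
$$\Big(\frac M\mu\Big)^j\Big(\frac pM\Big)^v\,\big[(\mu\partial_p)^vK^\lambda\big](z_1;tp;\Psi),\qquad\Psi=\big(\mu(z-z_1)\big)^\beta\,\big(M^{-|\beta|}\partial^\beta\Phi\big)_t.$$
In both cases of the hypothesis, $tM\le\mu$. So $|tp|/\mu\le|p|/M$. Also, a derivative $M\partial_p$ either acts on $(p/M)^v$ or puts one more $\mu\partial_p$ on $K^\lambda$, with coefficient $tM/\mu\le1$.

Likewise, a derivative $\mu^{-1}\partial_{z_i}$ ($i\ge2$) or $M_0^{-1}\partial_{z_1}$ of $\Psi$ either lowers the degree of the monomial or puts one more $M^{-1}\partial$ on $\Phi$. The coefficients are bounded because $tM\le\mu$ and $\mu,M\le M_0$.

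Now apply (5) at scale $\lambda$ with $\theta'\in(\theta,1)$, and absorb the monomial by (6) at that scale. We obtain the bound
$$\mu^{d-j}M^j\,\mathcal P_\mu\,\sup_Te^{-\theta E(T)}\max_{|\alpha|\le k}M^{-|\alpha|}\,\big|(\partial^\alpha\Phi)(z_1+t(z-z_1))\big|,$$
where $T$ runs over trees at scale $\lambda$.

If $\lambda\ge\Lambda$, shrink $T$ by the factor $t$ about $z_1$. This gives a tree at scale $\Lambda$, of no greater cost, with legs at $z_1+t(z-z_1)$. If $t=0$, use the one-vertex tree, which has cost zero. In either case the supremum is at most $\|\Phi\|_{\Lambda,\theta}$. ∎

### Boundedness and convergence

**Proposition 4.** *Let $N=N(l,n)$.*

1. *$\mathcal L_{l,n}$ has type $(4-n,N)$.*
2. *$M_0^2\partial_{\Lambda_0}\mathcal L_{l,n}$ has type $(5-n,N)$, with $\log(M_0/m)$ in place of $\log(M/m)$.*

*Proof.* Both claims are clear for $\mathcal L_{0,4}$. We induct on $N+l$.

By Lemma 2, $R=R_{l,n}$ has type $(3-n,N)$. Put $\rho=\max(5-n,0)$. If $\rho=0$, then $(1-\mathsf T)R=R_t|_{t=1}$. Otherwise Taylor's formula gives
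$$(1-\mathsf T)R=\int_0^1\frac{(1-t)^{\rho-1}}{(\rho-1)!}\,\partial_t^\rho R_t\,dt.$$
Inserting Lemma 3 into (3) gives
$$|\nabla\mathcal L_{l,n}(z_1;p;\Phi)|\le\Big[\sum_{j<\rho}M^j\!\int_0^\Lambda\mu^{3-n-j}\,\mathcal P_\mu\,d\lambda+M^\rho\!\int_\Lambda^{\Lambda_0}\mu^{3-n-\rho}\,\mathcal P_\mu\,d\lambda\Big]\|\Phi\|_{\Lambda,\theta}.\tag{10}$$
The exponent of $\mu$ is at least $-1$ in the first integrals and at most $-2$ in the last. So the bracket is at most $M^{4-n}\mathcal P$. This proves the first claim.

For the second, apply $M_0^2\partial_{\Lambda_0}$ to (3). Both lemmas are unaffected by the change of logarithm. Since $\dot C$ does not depend on $\Lambda_0$, Lemma 2 and the induction hypothesis show that $M_0^2\partial_{\Lambda_0}R$ has type $(4-n,N)$.

We therefore get (10) with one more power of $\mu$ in each integrand. The last exponent is now at most $-1$, so the bracket is at most $M^{5-n}\mathcal P$, with the new logarithm.

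The upper limit in (3) contributes the further term $-M_0^2(1-\mathsf T)R^{\Lambda_0}$. By Lemma 3 it carries the factor $M_0^{5-n-\rho}M^\rho\le M^{5-n}$. ∎

By (6), each seminorm of a fixed $\Phi$ is bounded uniformly in the cutoffs. Hence $\mathcal L_{l,n}^{\Lambda,\Lambda_0}(z_1;p;\Phi)$ converges as $\Lambda_0\to\infty$, for every $\Lambda\ge0$ and every test function. The error is $O(\Lambda_0^{-1}\log^\nu\Lambda_0)$ for some $\nu$.

## 4. Proof of Theorem 1

It remains to evaluate the seminorm on heat kernels and to treat the density in (B). Fix $\theta$ with $(1+\delta)^{-1}<\theta<1$, and put
$$h_i(z)=p_B(\tau_i/\theta;z,y_i),\qquad\sigma=\min\big(M_0,\,|z_1-z_2|^{-1}\big).$$
We use the elementary fact that, for fixed $0<a<b$,
$$p_B(at;x,y)\lesssim p_B(bt;x',y)\qquad\text{if }|x-x'|\lesssim\sqrt t.\tag{11}$$

**Lemma 5.** *For every tree $T$ at scale $\Lambda$ with at most $N$ lines,*
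$$e^{-\theta E(T)}\prod_{i=2}^sh_i(z_i)\le\mathcal Q\,\mathcal F_s.$$
*If legs 1 and 2 are attached to different vertices, then also*
$$\sigma\,e^{-\theta E(T)}\prod_{i=3}^sh_i(z_i)\le\mathcal Q\,\mathcal F_s^{12}.$$

Here we allow bivalent vertices. Their exclusion for $l=0$, $s=n$ is checked at the end of this section.

*Proof.* The case $s=1$ is trivial. Otherwise, replace each leg that carries an $h_i$ by a line to $y_i$. Repeatedly delete leaves that are neither roots nor external. This can only lower the cost, and it produces a weight tree. We bound the integral for this weight tree, with the scales of $T$, from below by restricting it to a box.

Use as coordinates the increments of position along the internal lines, oriented away from the root. Let each increment exceed its value in $T$ by an amount in $[0,\eta_I]$, where
$$\eta_I=(\Lambda_I+\tau^{-1/2})^{-1}.$$
Then all vertices stay in $\mathbb R_+$ and move by at most $N\sqrt\tau$. Each length $|I|$ changes by at most $1/\Lambda_I$. By (11),
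$$\mathcal F_s\gtrsim\prod_I\eta_I\Lambda_I\,e^{-\theta\Lambda_I^2|I|^2/2}\,\prod_ih_i(z_i).$$
The first claim follows, because
$$\frac{e^{-\theta m^2/\Lambda_I^2}}{\eta_I\Lambda_I}\lesssim1+\frac{\tau^{-1/2}}{\Lambda_I+m}\le1+\frac{\tau^{-1/2}}M.$$

For two roots, first choose a line $I_0$ of smallest scale on the path between them. Put $\lambda_*=\min(\Lambda_0,|z_1-z_2|^{-1})$. If $\Lambda_{I_0}<\lambda_*$, replace $I_0$ by a line of scale $\lambda_*$ joining the roots directly. The result is still a tree, and its cost has risen by at most $\frac12$. So we may assume $\Lambda_{I_0}\ge\lambda_*$, which gives
$$\sigma\,e^{-\theta m^2/\Lambda_{I_0}^2}\le(\Lambda_{I_0}+m)\,e^{-\theta m^2/\Lambda_{I_0}^2}\lesssim\Lambda_{I_0}.$$
Now use the same box on each of the two rooted components of $T\setminus I_0$. By minimality of $\Lambda_{I_0}$, the length of $I_0$ changes by at most $N/\Lambda_{I_0}$. So the same lower bound holds for $\mathcal F_s^{12}$, without the factor $\eta_{I_0}$. This proves the second claim. ∎

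**Proof of (A).** Let $\Phi=(z_1-z_i)^r\phi$. By (7),
$$M^{-|\alpha|}|\partial^\alpha\Phi|\le M^{-r}\,(1+M|z_i-z_1|)^r\,\mathcal Q\,\prod_{b=2}^sh_b(z_b).$$
For $\theta'\in(\theta,1)$, inequality (6) and Lemma 5 give $\|\Phi\|_{\Lambda,\theta'}\le M^{-r}\mathcal Q\mathcal F_s$. Apply Proposition 4.

**Proof of (C).** We have
$$|p_R(\tau_j;z_j,y_j)-p_R(\tau_j;z_1,y_j)|\lesssim\tau_j^{-1/2}\,|z_j-z_1|\,\big(h_j(z_j)+h_j(z_1)\big).$$
For $|z_j-z_1|\ge\sqrt{\tau_j}$ this follows from (7) and the triangle inequality. Otherwise it follows from the mean value theorem, (7) and (11).

A derivative $M^{-1}\partial_{z_j}$ removes the subtracted term and itself supplies a factor $\tau_j^{-1/2}/M$. For the term containing $h_j(z_1)$, apply Lemma 5 with leg $j$ moved to the root. As in (A), we get $\|\phi^{(j)}\|_{\Lambda,\theta'}\le\tau_j^{-1/2}M^{-1}\mathcal Q\mathcal F_s$. Apply Proposition 4.

**Proof of (B).** For $\Phi=\Phi(z_3,\dots,z_n)$, let $\|\Phi\|^{12}_{\Lambda,\theta}$ be (4) restricted to trees whose legs 1 and 2 sit on different vertices, placed at given points $z_1,z_2$. We show by induction that $G_{l,n}$ exists and that, for every $\theta\in(0,1)$,
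$$|\nabla G_{l,n}(z_1,z_2;p;\Phi)|\le\sigma M^{1-n}\,\mathcal P\,\|\Phi\|^{12}_{\Lambda,\theta}.\tag{12}$$

We have $G_{0,4}=0$. Under dilation the factor $(z_1-z_2)^3$ produces $t^3$, so it annihilates the $\mathsf T$-terms in (3). Thus
$$G_{l,n}=-\int_\Lambda^{\Lambda_0}(z_1-z_2)^3R_{l,n}^\lambda\,d\lambda.\tag{13}$$
At scale $\Lambda$, each term of the integrand obeys (12) with $M^{-n}$ in place of $M^{1-n}$:

- In the $\mathsf A$-term, and in the $\mathsf B_S$-terms with $2\in S$, the first kernel becomes an earlier $G$. The proof of Lemma 2 applies with $z_2$ and $\sigma$ held fixed, since erasing and joining keep legs 1 and 2 on different vertices.
- If $2\notin S$, the density is $(z_1-z_2)^3H(z_2)$, and the joined trees have legs 1 and 2 on different vertices. Use (9), where $d+d'-2=4-n$, together with $M(1+M\xi)^3e^{-\varepsilon M\xi}\lesssim\sigma$ for $\xi=|z_1-z_2|$.

The seminorm decreases as the scale increases, and $n\ge2$. So integrating (13) gives (12). Now (7) and Lemma 5 give (B).

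**Proof of (D).** Bounds (5) and (12) include all $z_1$-derivatives. In (A), expand $(z_1-z_i)^r$ in powers of $z_1$ to reduce to fixed test functions.

**Proof of (E).** For (A) and (C), use the second part of Proposition 4 with the same seminorm bounds.

For (B), apply $M_0^2\partial_{\Lambda_0}$ to (13) and repeat the induction with one more power of $M$. The integrand carries $\sigma\mu^{1-n}$, whose integral is at most $\sigma M^{2-n}(1+\log(M_0/m))$. The upper limit contributes $\sigma M_0^{2-n}\le\sigma M^{2-n}$. Convergence was shown at the end of Section 3.

**The case $l=0$.** Here the recursion contains neither $\mathsf A$ nor $\mathsf T$, so $\mathcal P$ is constant. For the same reason, all suprema may be restricted to trees built by joining one-vertex trees with four legs.

If $s=n$, the resulting weight trees have incidence three at the roots and four at the internal vertices. Moving one leg to the root, or replacing $I_0$, leaves these incidences at least three. So no bivalent vertex occurs. This completes the proof of Theorem 1. ∎

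## 5. Five counterterms in an action

The same induction, applied to an action density, gives symmetric kernels.

**Theorem 6.** *There are formal series $\gamma_i^{\Lambda_0}(z)=O(\hbar)$, with smooth coefficients, for which the action*
$$\int_{\mathbb R_+\times\mathbb R^3}\Big[\frac{g+\gamma_1}{4!}\varphi^4+\gamma_2\,\varphi^2+\gamma_3\,\varphi\,\partial_z\varphi+\gamma_4\,\varphi\,\partial_z^2\varphi+\gamma_5\,\varphi\,\Delta_x\varphi\Big]$$
*has the following property. Its connected amputated functions, tested in each $z_i$ against Schwartz functions obeying the boundary condition, converge as $\Lambda_0\to\infty$, for all $l,n,p$ and $\Lambda\ge0$.*

*Proof.* Give each kernel an extra leg, which serves as the root, sits at a point $u$, and carries no momentum. All of $z_1,\dots,z_n$ are now tested.

Define kernels $\ell_{l,n}$ by (3), starting from $\ell_{0,4}=g\,\Phi(u,u,u,u)$. In (1), replace $\sum_{S\ni1}$ by $\frac12\sum_{S\subset\{1,\dots,n\}}$. In $\mathsf B_S$ the first factor keeps its root and the root of the second is integrated out. The map $\mathsf T$ is still the Taylor polynomial of order $4-n$, now about $u$.

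Lemmas 2 and 3 do not involve the number of legs, so Proposition 4 holds for $\ell_{l,n}$ with the same proof. By induction, $\ell_{l,n}$ is symmetric in legs $1,\dots,n$.

For Schwartz $\Phi$, (6) shows that the seminorms decay rapidly in $u$, uniformly in the cutoffs. So $\int_0^\infty\ell_{l,n}\,du$ exists and converges as $\Lambda_0\to\infty$. These integrals are symmetric and solve the usual flow equations.

At $\Lambda=\Lambda_0$ we have $\ell=\mathsf T\ell$. The integrals are therefore the connected amputated functions of a local action. This action has the stated form, plus a term $\int f(z)(\partial_z\varphi)^2$.

Every function inserted into that vertex, whether a propagator or a test function, satisfies $\varphi'(0)=\kappa\varphi(0)$. For such functions,
$$\int_0^\infty f\,\varphi'^2\,dz=\int_0^\infty\big[\kappa\,(f\varphi^2)'-\varphi\,(f\varphi')'\big]\,dz,$$
where the first term on the right is absent in the Dirichlet case. The right side has the stated form. ∎

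## Appendix. Why the printed statement must be changed

Nothing above depends on this appendix. Take $g\ne0$, $\kappa<\infty$ and $p=0$. Write $C(q;z,z')$ for the propagator with cutoffs $\Lambda<\Lambda_0$, and $C(z,z')$ for its value at $q=0$.

**1. The tree class.** Take $l=0$, $n=6$, $s=2$. The printed class consists of a single line, with weight $p_B((1+\delta)\tau;z_1,y_2)$. All graphs of $\mathcal L_{0,6}$ have the same sign, so
$$|\mathcal L_{0,6}(z_1;0;\phi)|\ge g^2\int_{\Lambda_0^{-2}}^{\Lambda^{-2}}e^{-tm^2}\,p_R(t+\tau;z_1,y_2)\,dt.$$
Also $p_R(t;z,y)\ge(1-e^{-2zy/t})\,p_B(t;z,y)$. If $z_1>0$ and $\delta\tau<\Lambda_0^{-2}$, the ratio of this lower bound to the printed weight is unbounded as $y_2\to\infty$.

**2. The factor $\mathcal Q$ in (B).** Take $l=1$, $n=6$, $s=3$ and $\Lambda=0$. Fix distinct $z_1,z_2>0$ and put $y_3=z_1$. For either tree class, the semigroup property gives $\sqrt\tau\,\mathcal F_3^{12}\lesssim|z_1-z_2|^{-1}$. Without $\mathcal Q$, (B) would therefore bound $\lim_{\tau\to0}\sqrt\tau\,G_{1,6}$ uniformly in $\Lambda_0$.

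This limit selects the graphs in which legs 1 and 3 share a vertex. Tadpoles cancel by (2). Triangles stay bounded, because the line from $z_1$ to $z_2$ decays exponentially in the loop momentum. With $B=\int C(q)^2\,d^3q$, the remaining graphs and their counterterms give nonzero multiples of
$$B(z_1,z_2)\int C(z_2,v)\,dv,\qquad\int B(z_2,v)\,[C(v,z_1)-C(z_2,z_1)]\,dv,$$
$$\int B(z_1,v)\,[C(v,z_2)-3C(z_1,z_2)]\,dv.$$
The factor 3 appears because the counterterm subtracts three channels, while only one channel has legs 1 and 3 on the same vertex.

Uniformly in $\Lambda_0$, the function $C$ is Lipschitz and $B(z,v)\lesssim e^{-m|z-v|}/|z-v|$. So the first two expressions are bounded. The third equals $-2C(z_1,z_2)\int B(z_1,v)\,dv+O(1)$, which diverges as $\Lambda_0\to\infty$.

**3. Symmetry.** Suppose the kernels of an action satisfy (2), and take $\Lambda=0$. On $(0,\infty)$ we then have $\mathcal L_{2,2}=-\frac{g^2}6(\Sigma-D)$. Here $\Sigma(z,z')>0$ is the symmetric sunset kernel, and $D$ is a formally symmetric differential operator of order at most two.

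The conditions (2) force
$$D=\omega_0+\omega_1\partial+\tfrac12\omega_2\partial^2,\qquad\omega_j(z)=\int_0^\infty\Sigma(z,z')(z'-z)^j\,dz'.$$
Symmetry of $D$ means $\omega_1=\frac12\omega_2'$. On the other hand, symmetry of $\Sigma$ gives
$$\int_0^X\omega_1\,dz=\iint_{0<z<X<z'}\Sigma(z,z')(z'-z)\,dz\,dz'.$$
As $X\to\infty$, the kernel $\Sigma(X+\cdot,X+\cdot)$ tends to the translation-invariant sunset $\Sigma_\infty$, with an exponentially decaying majorant. So this integral tends to $\int_0^\infty x^2\Sigma_\infty(x)\,dx=\frac12\omega_2(\infty)$. Hence
$$\int_0^\infty\big(\omega_1-\tfrac12\omega_2'\big)\,dz=\tfrac12\omega_2(0)>0,$$
a contradiction.

## References

1. J. Polchinski, *Renormalization and effective Lagrangians*, Nucl. Phys. B 231 (1984), 269–295.
2. G. Keller, C. Kopper, M. Salmhofer, *Perturbative renormalization and effective Lagrangians in $\Phi^4_4$*, Helv. Phys. Acta 65 (1992), 32–52.
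3. C. Kopper, V. F. Müller, *Renormalization proof for massive $\varphi^4_4$ theory on Riemannian manifolds*, Commun. Math. Phys. 275 (2007), 331–372.
4. M. Borji, C. Kopper, *Perturbative renormalization of $\phi^4_4$ theory on the half space $\mathbb R^+\times\mathbb R^3$ with flow equations*, arXiv:2204.04326. We refer to the text dated April 2022.
5. M. Borji, C. Kopper, *The surface counter-terms of the $\phi^4_4$ theory on the half space $\mathbb R^+\times\mathbb R^3$*, arXiv:2305.18862.
6. M. Borji, *Position-space renormalization and half-space truncations in $\phi^4_4$*, arXiv:2606.23650.
7. B. I. Albert, *Heat kernel renormalization on manifolds with boundary*, arXiv:1609.02220.
8. A. Giuliani, V. Mastropietro, S. Rychkov, *Gentle introduction to rigorous Renormalization Group: a worked fermionic example*, arXiv:2008.04361.
9. P. Duch, M. Gubinelli, P. Rinaldi, *Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full subcritical regime*, arXiv:2303.18112.
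10. D. C. Brydges, G. Slade, *A renormalisation group method*, parts I and II, J. Stat. Phys. 159 (2015).
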